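# A Short Proof of the Spherical Cap Packing Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that the largest absolute inner product between $p$ unit vectors in $\mathbb R^n$ and an independent, uniformly distributed unit vector is asymptotically at most $\sqrt{1-p^{-2/(n-1)}}$, uniformly in $n$. We give a short proof of this theorem, including its finite-sample inequality with the original constant. A change of variable writes the area of a cap as a ratio of two exponential integrals, and each is bounded in one step. The proof needs no Gamma function inequality, no integration by parts, and no distinction between growth rates of $n$ and $p$.

The same change of variable gives Zhang's two companion theorems, on the sharpness of the bound and on the limiting distribution for i.i.d. uniform vectors. Both follow from a single Gumbel limit that holds uniformly in the dimension.

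## I. Introduction

When a response is screened against many candidate predictors, some of them will appear strongly correlated with it by accident. To judge such a finding, one must know how large an accidental correlation can be. A sample correlation is an inner product of two unit vectors, so the question is geometric: how closely can a random direction align with one of $p$ given directions?

Throughout, $n,p\ge2$, the vectors $L_1,\dots,L_p$ and $U$ lie on the unit sphere $\mathcal S^{n-1}\subset\mathbb R^n$, and
$$M_{p,n}=\max_{1\le j\le p}|\langle L_j,U\rangle| .$$
Zhang [1] answered the question in two parts.

- **A universal bound.** If $U$ is uniform, then $M_{p,n}$ is unlikely to exceed $\sqrt{1-p^{-2/(n-1)}}$ by any fixed factor, whatever the $L_j$ and whatever $n$. This is the main theorem of [1], where the bound is named the SABER.
- **Sharpness and fluctuations.** If the $L_j$ are i.i.d. uniform, then the bound is attained, and $M_{p,n}^2$ has an explicit extreme value approximation, again uniformly in $n$.

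We prove both parts by choosing a convenient scale for the inner product. Put
$$m=n-1,\qquad \ell=\log p,\qquad h(y)=\sqrt{1-e^{-2y/m}}\quad(y\ge0).$$
The function $h$ increases from $0$ to $1$, and the SABER is $h(\ell)$. For a fixed unit vector $L$, a uniform $U$ and $y>0$, we will see that
$$\mathbb P\big(|\langle L,U\rangle|>h(y)\big)=\frac{\int_y^\infty e^{-u}\,du/h(u)}{\int_0^\infty e^{-u}\,du/h(u)}\le\frac{e^{-y}/h(y)}{\sqrt{\pi m/2}}. \tag{1}$$
The numerator is bounded by $h(u)\ge h(y)$, and the denominator by $h(u)\le\sqrt{2u/m}$. A union bound then gives the main theorem. The companion theorems need one more property of $h$, that its square is concave.

### A. Related Work

The theorems below are due to Zhang, apart from the simplified bound (3) and the uniformity in $x$ in Theorem 3. Our contribution is the proof. The closest earlier arguments are the following.

- The proofs in [1] use three technical lemmas: two-sided bounds on an incomplete beta integral, a uniform divergence statement, and uniform asymptotics of the normalizing constants. They also use two inequalities for ratios of Gamma functions, and they treat the double limit by cases according to $n/\log p$. We keep the union bound and the algebra that follows it. The other ingredients are not needed.
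- The cap inequality resulting from (1) is known; see Böröczky and Wintsche [2], and [3, Lemma 2.1] and [4, Proposition 6] for slightly sharper constants. The shortest derivation we know, as in [3], bounds the numerator by the same monotonicity argument as ours. It then evaluates the normalizing constant through the Gamma function formulas for volumes and estimates it by log-convexity. Wallis' recursion is the usual alternative. In (1) the normalizing constant is never evaluated, and $1-e^{-x}\le x$ gives exactly the constant required.
- The change of variable has a history. In terms of Student's statistic, $\sqrt{2y}$ is the approximate normal deviate of Wallace [5]. Writing a beta integral as a Laplace transform is a classical device for Gamma function ratios [6]. Cai and Jiang [7] state their limit laws for the largest pairwise correlation $\rho$ in terms of $\log(1-\rho^2)$, with separate theorems for three regimes of $(\log p)/n$. Here the concavity of $h^2$ handles all regimes together.

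### B. Outline of the Paper

Section II states the results, and Section III comments on the method. Appendix A proves three lemmas, and Appendix B deduces the theorems. The complete proof of the main theorem consists of Lemma 1 and the first proof in Appendix B.

## II. Asymptotic Theory of the Maximal Inner Product

### A. The Sharp Asymptotic Bound

**Theorem 1 (The SABER).** *Let $L_1,\dots,L_p$ be fixed unit vectors and let $U$ be uniform on $\mathcal S^{n-1}$. For every $\delta\ge0$,*
$$\mathbb P\Big(M_{p,n}>\sqrt{(1+\delta)(1-p^{-2/(n-1)})}\Big)\le\frac{\sqrt2\,p^{1/(n-1)}\exp\big(-\frac12\delta(n-1)(p^{2/(n-1)}-1)\big)}{\sqrt{\pi(1+\delta)(n-1)(p^{2/(n-1)}-1)}}, \tag{2}$$
*and the right side of (2) is at most*
$$p^{-\delta}\sqrt{\frac{2}{\pi(n-1)}+\frac1{\pi\log p}}. \tag{3}$$
*Consequently, for every $\delta>0$,*
$$\lim_{p\to\infty}\ \sup_{n\ge2}\ \mathbb P\Big(M_{p,n}>\sqrt{(1+\delta)(1-p^{-2/(n-1)})}\Big)=0, \tag{4}$$
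*and*
$$\lim_{p,n\to\infty}\mathbb P\Big(M_{p,n}\le\sqrt{1-p^{-2/(n-1)}}\Big)=1. \tag{5}$$

Statements (2), (4) and (5) make up Theorem 1 of [1]. The bound (3) displays both limits at once, with rates. Since it does not depend on the configuration, conditioning extends the theorem to random $L_j$ independent of $U$.

### B. Limiting Distributions in the i.i.d. Case

In the next two theorems, $L_1,\dots,L_p$ are i.i.d. uniform on $\mathcal S^{n-1}$, and $U$ is any random unit vector independent of them.

**Theorem 2 (Sharpness).** *For every $\delta>0$,*
$$\lim_{p\to\infty}\ \sup_{n\ge2}\ \mathbb P\bigg(\bigg|\frac{M_{p,n}^2}{1-p^{-2/(n-1)}}-1\bigg|>\delta\bigg)=0 .$$

To describe the fluctuations, let $B$ denote the Beta function and take the constants of [1]:
$$c_{p,n}=\Big(\tfrac m2B\big(\tfrac12,\tfrac m2\big)\sqrt{1-p^{-2/m}}\Big)^{2/m},\qquad a_{p,n}=1-p^{-2/m}c_{p,n},\qquad b_{p,n}=\tfrac2m\,p^{-2/m}c_{p,n}.$$

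**Theorem 3 (Limiting Distribution).** *With $s_+=\max(s,0)$,*
$$\lim_{p\to\infty}\ \sup_{n\ge2}\ \sup_{x\in\mathbb R}\ \bigg|\mathbb P\bigg(\frac{M_{p,n}^2-a_{p,n}}{b_{p,n}}<x\bigg)-\exp\bigg(-\Big(1-\frac{2x}{n-1}\Big)_+^{(n-1)/2}\bigg)\bigg|=0 .$$
*In particular, for each fixed $x$ the probability tends to $\exp(-e^{-x})$ as $p,n\to\infty$.*

The three theorems carry over to spurious correlations with the loss of one dimension.

**Corollary 1 (Spurious Correlations).** *Take $n\ge3$ i.i.d. observations of $(X_1,\dots,X_p,Y)$, where $Y$ is independent of $(X_1,\dots,X_p)$. Assume that the sample correlations of $Y$ with the $X_j$ are almost surely defined, and let $M_{XY}$ be the largest of their absolute values.*

1. *If $Y$ is Gaussian, then $M_{XY}$ satisfies Theorem 1 with $n-1$ in place of $n$.*
2. *If the $X_j$ are independent Gaussian variables, then $M_{XY}$ satisfies Theorems 2 and 3 with $n-1$ in place of $n$.*

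## III. Discussions

The scale $y$ has a geometric meaning. Project the cap of points at height above $h(y)$ onto the equatorial $m$-dimensional ball. Its shadow occupies the fraction $e^{-y}$ of that ball, and $1/h$ is the factor that converts shadow area into surface area. The SABER is therefore the height at which the $p$ shadows have the same total volume as the ball.

On this scale the dimension enters only through $h$. Lemma 2 controls $h$ by bounds that are free of the dimension, which explains the uniformity in $n$. The phase transition in $(\log p)/n$ and the non-Gumbel limits for fixed $n$ appear only when one maps back through $h$. We have not revisited the applications to rank detection in [1].

## Appendix A. Technical Lemmas

Write
$$J(y)=\int_y^\infty\frac{e^{-u}}{h(u)}\,du\qquad(y\ge0).$$

**Lemma 1.** *Let $L$ be a fixed unit vector and let $U$ be uniform. If $y>0$ and $t=h(y)$, then*
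$$\mathbb P\big(|\langle L,U\rangle|>t\big)=\frac{J(y)}{J(0)}\le\sqrt{\frac{2}{\pi m}}\ \frac{(1-t^2)^{m/2}}{t}.$$

*Proof.* The slice of the sphere at height $s$ is an $(m-1)$-sphere of radius $\sqrt{1-s^2}$, and arc length along a meridian is $ds/\sqrt{1-s^2}$. So $|\langle L,U\rangle|$ has the familiar density proportional to $(1-s^2)^{m/2-1}$ on $(0,1)$. Substitute $s=h(u)$, that is, $(1-s^2)^{m/2}=e^{-u}$. Differentiating gives
$$m\,(1-s^2)^{m/2-1}\,ds=\frac{e^{-u}}{h(u)}\,du, \tag{6}$$
which proves the equality. Since $h$ is increasing and $h(u)^2\le 2u/m$,
$$J(y)\le\frac{e^{-y}}{h(y)}=\frac{(1-t^2)^{m/2}}{t},\qquad J(0)\ge\sqrt{\frac m2}\int_0^\infty\frac{e^{-u}}{\sqrt u}\,du=\sqrt{\frac{\pi m}2}.\qquad\blacksquare$$

The remaining two lemmas are used only in the i.i.d. case.

**Lemma 2.** *For $u,y>0$, the ratio $h(y)^2/h(u)^2$ lies between $1$ and $y/u$.*

*Proof.* The function $h^2$ is increasing. It is also concave and vanishes at $0$, so $h(y)^2/y$ is nonincreasing. $\blacksquare$

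**Lemma 3.** *In the setting of Section II-B, define $W$ and $\lambda$ by*
$$h(W)=M_{p,n},\qquad e^{-\lambda}=\frac{J(0)\,h(\ell)}{p}.$$
*As $p\to\infty$, uniformly in $n\ge2$,*
$$\frac\lambda\ell\to1\qquad\text{and}\qquad\sup_{z\in\mathbb R}\big|\mathbb P(W-\lambda<z)-\exp(-e^{-z})\big|\to0 .$$

*Proof.* It suffices to prove both limits along an arbitrary sequence $n=n(p)$.

By Lemma 2, $h(\ell)/h(u)$ is at least $1$ for $u\le\ell$, and at most $1+\sqrt{\ell/u}$ for all $u>0$. Integrating against $e^{-u}$ gives
$$1-\frac1p\le J(0)\,h(\ell)\le1+\sqrt{\pi\ell}.$$
Hence $\lambda=\ell+O(\log\ell)$, which proves the first limit.

Fix $z$ and put $y=\lambda+z$. Then $y/\ell\to1$, and in particular $y>0$ for large $p$. By the definition of $\lambda$,
$$p\,\frac{J(y)}{J(0)}=e^{-z}\int_0^\infty e^{-v}\,\frac{h(\ell)}{h(y+v)}\,dv .$$
By Lemma 2, the ratio in the integrand lies between $1$ and $\sqrt{\ell/(y+v)}$. It therefore tends to $1$ for each $v$, and for large $p$ it is at most $2$ for all $v\ge0$. Dominated convergence gives $pJ(y)/J(0)\to e^{-z}$.

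Given $U$, the variables $|\langle L_j,U\rangle|$ are independent. By rotation invariance, each has the continuous law described in Lemma 1. Thus $M_{p,n}<1$ almost surely, so $W$ is well defined, and
$$\mathbb P(W-\lambda<z)=\Big(1-\frac{J(y)}{J(0)}\Big)^p\longrightarrow\exp(-e^{-z}).$$
Pointwise convergence of distribution functions to a continuous distribution function is uniform (Pólya's theorem). This proves the second limit. $\blacksquare$

## Appendix B. Proofs in Section II

*Proof of Theorem 1.* Put $r=p^{2/m}-1$, so that $p=(1+r)^{m/2}$. The threshold $t$ in (2) satisfies
$$t^2=\frac{(1+\delta)r}{1+r},\qquad 1-t^2=\frac{1-\delta r}{1+r}.$$
If $t\ge1$, the probability is $0$. Otherwise, the union bound and Lemma 1 give
$$\mathbb P(M_{p,n}>t)\le\sqrt{\frac2{\pi m}}\ \frac{(1-\delta r)^{m/2}}{t}\le e^{-\delta mr/2}\sqrt{\frac{2}{\pi(1+\delta)}\Big(\frac1m+\frac1{mr}\Big)}.$$
The last expression equals the right side of (2). Since $mr=m(e^{2\ell/m}-1)\ge2\ell$, it is at most (3). Finally, (3) gives (4) when $\delta>0$ and (5) when $\delta=0$. $\blacksquare$

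*Proof of Theorem 2.* By Lemma 3, $W/\ell=\lambda/\ell+(W-\lambda)/\ell\to1$ in probability, uniformly in $n$. By Lemma 2,
$$\bigg|\frac{M_{p,n}^2}{1-p^{-2/m}}-1\bigg|=\bigg|\frac{h(W)^2}{h(\ell)^2}-1\bigg|\le\bigg|\frac W\ell-1\bigg| .\qquad\blacksquare$$

*Proof of Theorem 3.* Integrating (6) gives $J(0)=\frac m2B(\frac12,\frac m2)$. Hence $p^{-2/m}c_{p,n}=e^{-2\lambda/m}$. Since $M_{p,n}^2=1-e^{-2W/m}$, we obtain the identity
$$\frac{M_{p,n}^2-a_{p,n}}{b_{p,n}}=\frac m2\Big(1-e^{-2(W-\lambda)/m}\Big).$$
The right side is less than $m/2$, so for $x\ge m/2$ the two quantities compared in the theorem both equal $1$. For $x<m/2$, the right side is less than $x$ exactly when $W-\lambda<z$, where $e^{-z}=(1-2x/m)^{m/2}$. Lemma 3 now gives the uniform limit. The last assertion follows because $(1-2x/m)_+^{m/2}\to e^{-x}$ as $m\to\infty$. $\blacksquare$

*Proof of Corollary 1.* After centering and normalization, each sample is a unit vector in the $(n-1)$-dimensional space orthogonal to $(1,\dots,1)$. The sample correlations are the inner products of these vectors. A centered Gaussian sample is rotation invariant in that space, so its direction is uniform. For part 1, condition on the samples of the $X_j$ and apply Theorem 1. In part 2, the directions of the $X_j$ are i.i.d. uniform and independent of the direction of $Y$, so Theorems 2 and 3 apply. $\blacksquare$

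## References

[1] K. Zhang, "Spherical cap packing asymptotics and rank-extreme detection," *IEEE Trans. Inf. Theory*, vol. 63, 2017. arXiv:1511.06198.

[2] K. Böröczky, Jr. and G. Wintsche, "Covering the sphere by equal spherical balls," in *Discrete and Computational Geometry: The Goodman–Pollack Festschrift*. Springer, 2003.

[3] J. M. Aldaz and J. Pérez Lázaro, "Behavior of weak type bounds for high dimensional maximal operators defined by certain radial measures," arXiv:0908.0643, 2009.

[4] G. Aubrun, J. Jenkinson, and S. J. Szarek, "Optimal constants in concentration inequalities on the sphere and in the Gauss space," arXiv:2406.13581, 2024.

[5] D. L. Wallace, "Bounds on normal approximations to Student's and the chi-square distributions," *Ann. Math. Statist.*, vol. 30, no. 4, pp. 1121–1130, 1959.

[6] F. G. Tricomi and A. Erdélyi, "The asymptotic expansion of a ratio of gamma functions," *Pacific J. Math.*, vol. 1, pp. 133–142, 1951.

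[7] T. T. Cai and T. Jiang, "Phase transition in limiting distributions of coherence of high-dimensional random matrices," *J. Multivariate Anal.*, vol. 107, 2012. arXiv:1102.2926.
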